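\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\overline{M_{h\geq\eps}}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{The $4$-plectic cut without reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $4$-plectic cut theorem of Gentili, Gori and Sarfatti by a single pull-back, with no reduction theorem. The argument shows that their horizontality hypothesis can hold only when the level set along which one cuts is empty. We therefore also prove, by a direct computation, a necessary and sufficient condition for a $4$-plectic form to extend to a $4$-plectic form on the cut. This condition does hold for non-empty level sets. Their sub-convexity theorem also receives a short proof, with one hypothesis removed.
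\end{abstract}

\maketitle

\section{Introduction}

\noindent The symplectic cut of Lerman \cite{Ler} is the operation on symplectic toric manifolds that corresponds to slicing the moment polytope with a hyperplane. One keeps the part of the manifold lying above a level of a moment map, and collapses the circle orbits in that level.

In the quaternionic counterpart of this picture, the circle becomes the group $\Sp(1)$ of unit quaternions and the symplectic form becomes a closed $4$-form. Foth \cite{F} introduced tri-moment maps for such forms and proved a reduction theorem; see \cite{MS,Bl} for related theories. Gentili, Gori and Sarfatti \cite{GGS} built on his work to define quaternionic toric manifolds and the $4$-plectic cut. Later developments include \cite{BG,V}.

Their setting is the following. The group $\Sp(1)$ acts on a $4$-plectic manifold $(M^{4m},\psi)$ with tri-moment map $h:M\to\R$. The number $\eps$ is a regular value of $h$, and the action on $P=h^{-1}(\eps)$ is free. The \emph{cut} $\cut$ is the set $\{h\geq\eps\}$ with each orbit in $P$ collapsed to a point. In \cite{GGS} the action is the restriction of an action of $\Sp(1)^m$, which we do not need to assume. The first purpose of this note is to give an elementary proof of their cut theorem.

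\begin{theorem}[{\cite[Theorems 1.2 and 5.3]{GGS}}]\label{main}
If $\psi\oplus\psi_0$ is horizontal along
\[
Z=\{(x,q)\in M\times\HH \;:\; h(x)-\tfrac14|q|^4=\eps\},
\]
where $\psi_0$ is the standard volume form of $\HH$, then $\cut$ carries a unique $4$-plectic form $\Psi_\eps$ that agrees with $\psi$ on $M_{h>\eps}$.
\end{theorem}

The proof in \cite{GGS}, the only earlier one we know, follows Lerman: it presents the cut as a quotient of $Z$ and applies Foth's reduction theorem. Ours pulls the hypothesis back along one map and takes a few lines. It is this short because \emph{the hypothesis forces $P$ to be empty}. Thus Theorem \ref{main} is true as stated, but covers no case in which an orbit is actually collapsed. We have not seen this noted elsewhere.

Our second purpose is to settle the case of non-empty $P$ as well. Let $\psi_P$ be the pull-back of $\psi$ to $P$, and let $\pi:P\to Y=P/\Sp(1)$ be the projection.

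\begin{theorem}\label{sharp}
The form $\psi|_{M_{h>\eps}}$ extends to a smooth form $\Psi_\eps$ on $\cut$ if and only if $\psi$ is horizontal along $P$, that is, $\psi_P=\pi^*\psi_{\red}$ for a form $\psi_{\red}$ on $Y$. In that case the extension is unique and closed, and:
\begin{enumerate}
\item $\Psi_\eps$ is $4$-plectic if and only if $\psi_{\red}$ is non-degenerate;
\item if $\psi^m$ is a volume form, then so is $\Psi_\eps^m$, and $\Psi_\eps$ is $4$-plectic.
\end{enumerate}
\end{theorem}

The proof takes about a page and uses no reduction theorem either. It is not needed for Theorem \ref{main}. Since the criterion is necessary and sufficient, any correct variant of Theorem \ref{main} must have a hypothesis that implies it. The closest earlier results concern circle actions. Karshon \cite{Ka}, extending Lerman \cite{Ler2}, showed that a form which is invariant near the boundary and basic on it descends to the cut. We borrow from this work the plan of extending the form directly. For $\Sp(1)$ the plan is carried out by using the closedness of $\psi$ together with Lemma \ref{ext}.

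Section 2 fixes definitions and notation. Section 3, which is independent of the later ones, gives a short proof of the sub-convexity theorem of \cite{GGS}. Theorems \ref{main} and \ref{sharp} are proved in Section 4. In the last section we apply Theorem \ref{sharp} to the blow-up of $\HP^m$, and show that the condition in (1) is not automatic.

\section{The $4$-plectic setting}

\noindent A $4$-form $\psi$ is \emph{non-degenerate} if $\iota_v\psi\neq0$ for every non-zero tangent vector $v$, and \emph{$4$-plectic} if it is also closed. Foth \cite{F} asks that $\psi^m$ be a volume form. This implies non-degeneracy, because $\iota_v\psi^m=m\,\iota_v\psi\wedge\psi^{m-1}$.

An action of $\Sp(1)^n$ preserving $\psi$ is \emph{generalized Hamiltonian} if $\iota_\xi\psi$ is exact for each fundamental field $\xi$. This is automatic, since $\iota_{[\xi,\xi']}\psi=d\iota_\xi\iota_{\xi'}\psi$ and the Lie algebra is spanned by brackets.

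Write $G=\Sp(1)$, and let $\xi_1,\xi_2,\xi_3$ be the fundamental fields of $i,j,k$ for an action of $G$ preserving $\psi$. A \emph{tri-moment map} is an invariant function $h$ with
\begin{equation}\label{tri}
dh=\psi(\xi_1,\xi_2,\xi_3,\,\cdot\,).
\end{equation}
For left multiplication on $(\HH,\psi_0)$ one gets $-\frac14|q|^4$, as in \cite{GGS}. A tri-moment map for $\Sp(1)^n$ is an invariant map to $\R^n$ whose components satisfy \eqref{tri} for the respective factors.

A form is \emph{horizontal} along an invariant submanifold if its contraction with each fundamental field pulls back to zero on that submanifold. On a principal bundle, the invariant horizontal forms are exactly the pull-backs of forms on the base.

The group $G$ acts on $M\times\HH$ by $\lambda(x,q)=(\lambda x,\lambda q)$. The invariant set $Z$ is a smooth hypersurface on which the action is free. This is clear on $Z^*=Z\cap\{q\neq0\}$, and along $P\times\{0\}$ it follows from the assumptions on $\eps$. Consider the maps
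\begin{align*}
s&:M_{h\geq\eps}\to Z, & s(x)&=\big(x,\sqrt[4]{4(h(x)-\eps)}\,\big),\\
\tau&:M\times(\HH\setminus\{0\})\to M, & \tau(x,q)&=(q/|q|)^{-1}x .
\end{align*}
The map $s$ identifies $\cut$ with $Z/G$, and as in \cite{GGS} this defines the smooth structure of the cut. The map $\tau$ is $G$-invariant and $\tau\circ s$ is the identity of $M_{h>\eps}$. Hence $M_{h>\eps}$ is diffeomorphic to the dense open subset $Z^*/G$, with quotient map $\tau|_{Z^*}$.

\section{Sub-convexity}

\noindent Let $\Sp(1)^m$ act on $(M^{4m},\psi)$ with tri-moment map $\sigma=(\sigma_1,\dots,\sigma_m)$. We call $\psi$ \emph{partitioned} if every tangent space is a direct sum $V_1\oplus\dots\oplus V_m$ of $4$-dimensional subspaces such that:
\begin{itemize}
\item $V_\ell$ contains the fundamental vectors of the $\ell$-th factor;
\item $\psi$ is non-zero on each $V_\ell$, and vanishes whenever two of its arguments lie in different summands.
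\end{itemize}
The partitioned strongly non degenerate forms of \cite{GGS} have these properties. So the next statement contains \cite[Theorem 3.2]{GGS}, which has a further hypothesis on an auxiliary metric. We keep the separation argument used there, but need neither the metric nor commuting gradient flows.

\begin{theorem}
Let $M$ be compact and $\psi$ partitioned, and let $C$ be the set of common critical points of $\sigma_1,\dots,\sigma_m$. Then $A=\sigma(C)$ is finite and $\sigma(M)\subseteq\operatorname{Conv}(A)$.
\end{theorem}

\begin{proof}
Since $\psi$ is a volume form on $V_\ell$, equation \eqref{tri} shows that $d\sigma_\ell$ vanishes exactly where the three fundamental vectors of the $\ell$-th factor are dependent. These are the points fixed by a circle in that factor. All such circles are conjugate, so $A=\sigma(M^T)$ for a maximal torus $T$. The fixed set $M^T$ is a finite union of connected submanifolds on which $d\sigma=0$. Hence $A$ is finite.

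Suppose that $\sigma(x)\notin\operatorname{Conv}(A)$. Choose $c\in\R^m$ with $\langle c,\sigma(x)\rangle>\langle c,y\rangle$ for all $y\in A$, and perturb it so that no $c_\ell$ is zero. At a maximum point $p$ of $\langle c,\sigma\rangle$ we have $\sum c_\ell\,d\sigma_\ell=0$. By \eqref{tri}, $d\sigma_\ell$ vanishes on every summand other than $V_\ell$, so each term of this sum is zero. Thus $\sigma(p)\in A$, which contradicts the choice of $c$.
\end{proof}

\section{Horizontality and the $4$-plectic cut}

\subsection{Horizontality along $Z$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\zeta_1$ be the fundamental field of $i$ on $\HH$. By hypothesis, the $3$-form $\iota_{\xi_1}\psi\oplus\iota_{\zeta_1}\psi_0$ pulls back to zero on $Z$. Pull it back further by $s:M_{h>\eps}\to Z$. The first component of $s$ is the inclusion into $M$. The second takes values in the line $\R\subset\HH$, on which every $3$-form is zero. Hence $\iota_{\xi_1}\psi=0$ on $M_{h>\eps}$, and by \eqref{tri} we get $dh=0$ on the closure of $M_{h>\eps}$ in $M$.

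A point of $P$ is a regular point of $h$, so it would lie in this closure and have $dh\neq0$. Therefore $P=\emptyset$, the cut is $M_{h>\eps}$, and $\Psi_\eps=\psi$.
\end{proof}

\begin{remark}
In \cite[Section 5.1]{GGS} the hypothesis of Theorem \ref{main} is claimed for a non-trivial cut of $\HP^2$. The computation there restricts $\iota_{\zeta_1}\psi_0$ to a sphere of constant radius, whereas $|q|$ varies along $Z$. The applications to blow-ups therefore need another argument. We give one for a single blow-up of $\HP^m$ in Section 5, and do not treat iterated blow-ups.
\end{remark}

\subsection{Horizontality along $P$}

The map $\tau$ is singular at $q=0$. For invariant $3$-forms the factor $|q|^4$ removes the singularity.

\begin{lemma}\label{ext}
Let $\beta$ be an invariant $3$-form on an invariant open set $U\subseteq M$, and let $f=\beta(\xi_1,\xi_2,\xi_3)$. Then $\frac14|q|^4\,\tau^*\beta$ extends to a smooth form $B$ on $U\times\HH$, and $dB=-f\psi_0$ at the points of $U\times\{0\}$.
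\end{lemma}

\begin{proof}
Put $u=q/|q|$ and $du\,u^{-1}=\vartheta_1i+\vartheta_2j+\vartheta_3k$. The forms $\eta_a=|q|^2\vartheta_a$ are the imaginary components of $dq\,\bar q$, so their coefficients are linear in $q$. Moreover, if $E$ is the Euler field of $\HH$, then
\[
|q|^4\,\vartheta_1\wedge\vartheta_2\wedge\vartheta_3=\iota_E\psi_0 .
\]
Indeed the two sides agree at $q=1$, and right multiplication by a quaternion $c\neq0$ multiplies both by $|c|^4$.

Now $d\tau(v,w)=(u^{-1})_*\big(v-\sum_a\vartheta_a(w)\xi_a\big)$. Using the invariance of $\beta$ and expanding by multilinearity, we obtain
\[
|q|^4\tau^*\beta=|q|^4\beta+|q|^2\sum_a\eta_a\wedge\beta_a+\sum_{a<b}\eta_a\wedge\eta_b\wedge\beta_{ab}-f\,\iota_E\psi_0 ,
\]
where $\beta_a$ and $\beta_{ab}$ are, up to sign, the smooth forms $\iota_{\xi_a}\beta$ and $\iota_{\xi_a}\iota_{\xi_b}\beta$. The right-hand side is smooth on $U\times\HH$. Its first three terms vanish to second order at $q=0$. The form $\iota_E\psi_0$ vanishes at $q=0$ and has differential $4\psi_0$. This gives the value of $dB$.
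\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $\eps=0$. Choose an invariant metric. The flow of $\operatorname{grad}h/|\operatorname{grad}h|^2$ identifies an invariant neighbourhood $U$ of $P$ equivariantly with an open subset of $P\times\R$ that meets each line $\{p\}\times\R$ in an interval around $0$. The second coordinate is $t=h$. Let $\rho:U\to P$ be the projection.

Write $\psi=\alpha_t+dt\wedge\gamma_t$ on $U$, where $\alpha_t$ and $\gamma_t$ are invariant forms in the directions of $P$, so that $\alpha_0=\psi_P$. From $d\psi=0$ we get $\partial_t\alpha_t=d_P\gamma_t$, and hence
\begin{equation}\label{collar}
\psi=\rho^*\psi_P+d(h\beta),\qquad\text{where}\quad \beta=\int_0^1\gamma_{rt}\,dr .
\end{equation}
The form $\beta$ is smooth and invariant. On $P$, by \eqref{tri},
\[
\beta(\xi_1,\xi_2,\xi_3)=\psi(\partial_t,\xi_1,\xi_2,\xi_3)=-dh(\partial_t)=-1 .
\]

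\emph{Sufficiency.} Suppose that $\psi_P=\pi^*\psi_{\red}$. On $Z^*\cap(U\times\HH)$ we have $h\circ\tau=\frac14|q|^4$ and $\pi\circ\rho\circ\tau=\pi\circ\rho\circ\mathrm{pr}_1$. So \eqref{collar} gives there
\[
\tau^*\psi=(\rho\circ\mathrm{pr}_1)^*\psi_P+dB ,
\]
with $B$ as in Lemma \ref{ext}. The right-hand side is smooth across $q=0$. Hence $\tau^*\psi$ extends from $Z^*$ to a smooth form $\widetilde\Psi$ on $Z$, whose value on $T_{(p,0)}Z=T_pP\oplus\HH$ is $\psi_P\oplus\psi_0$.

The form $\widetilde\Psi$ is closed, invariant and horizontal on the dense set $Z^*$, and therefore on $Z$. It descends to a closed extension $\Psi_\eps$ of $\psi$, which is unique by density. The orbit of $(p,0)$ lies in $P\times\{0\}$, so at the corresponding point of the cut
\begin{equation}\label{value}
\Psi_\eps=\psi_{\red}\oplus\psi_0\qquad\text{on}\quad T_{\pi(p)}Y\oplus\HH .
\end{equation}

\emph{Necessity.} Suppose that a smooth extension exists, and let $\widetilde\Psi$ be its pull-back to $Z$. Near any given point of $P$, and for small real $r$, define maps $e_r$ into $Z$ by $e_r(p)=\big((p,r^4/4),r\big)$. For $r>0$ we have $e_r^*\widetilde\Psi=(\tau\circ e_r)^*\psi=\alpha_{r^4/4}$. Letting $r\to0$ gives $e_0^*\widetilde\Psi=\psi_P$. Since $e_0$ is the equivariant inclusion $p\mapsto(p,0)$ and $\widetilde\Psi$ is horizontal, $\psi_P$ is horizontal.

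\emph{Non-degeneracy.} Only the points of $Y$ need to be checked. The kernel of the form \eqref{value} is the kernel of $\psi_{\red}$, which proves (1). For (2) we argue as Foth does in \cite[Section 3]{F}. At points of $P$ we have $\psi^m=m\,dt\wedge\gamma_0\wedge\pi^*\psi_{\red}^{m-1}$. So $\psi^m\neq0$ implies $\psi_{\red}^{m-1}\neq0$, and then $\Psi_\eps^m=m\,\psi_{\red}^{m-1}\wedge\psi_0\neq0$ by \eqref{value}.
\end{proof}

\begin{remark}\label{action}
Suppose that the action extends to an action of $G\times\Sp(1)^{m-1}$ preserving $\psi$ and $h$. Then $(g,g')[x,q]=[g'x,qg^{-1}]$ defines a smooth action on $Z/G$. Applying $\tau$ shows that it extends the given action on $M_{h>\eps}$. By density it preserves $\Psi_\eps$.
\end{remark}

\section{Quaternionic toric examples}

\noindent Following \cite{GGS}, a compact connected $4$-plectic manifold of dimension $4m$ is \emph{quaternionic toric} if it carries an effective generalized Hamiltonian action of $\Sp(1)^m$ whose principal isotropy is discrete. We obtain such a manifold by cutting a cylinder twice. The form on the cylinder is of the minimal coupling type used in \cite[Section 4]{F}.

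\subsection*{The cylinder over the Hopf fibration}
Let $m\geq2$ and let $S=S^{4m-1}\subset\HH^m$. The group $G\times\Sp(1)^{m-1}$ acts on $S$ by
\[
(\lambda,\mu_1,\dots,\mu_{m-1})\,z=(\lambda z_1\mu_1^{-1},\dots,\lambda z_{m-1}\mu_{m-1}^{-1},\lambda z_m),
\]
freely where no coordinate vanishes. Let $\theta_a=\langle\xi_a,\cdot\rangle$ for the round metric, so that $\theta_a(\xi_b)=\delta_{ab}$. For $(a,b,c)$ a cyclic permutation of $(1,2,3)$ put $\omega_a=d\theta_a-2\theta_b\wedge\theta_c$. We have $d\theta_1(v,w)=2\langle iv,w\rangle$, and likewise for $j$ and $k$. It follows that the $\omega_a$ are horizontal, and that on the quaternionic subspaces $D=\bigcap_a\ker\theta_a$ they are twice the three K\"ahler forms. Set
\[
\Omega=\sum_a\omega_a\wedge\omega_a,\qquad
\kappa=\sum_a\theta_a\wedge\omega_a+2\,\theta_1\wedge\theta_2\wedge\theta_3 .
\]
Up to scale, these are the lift of the Kraines form \cite{K} of $\HP^{m-1}$ and its Chern--Simons form \cite{CS}. Both are invariant, since $G$ rotates the triples $(\theta_a)$ and $(\omega_a)$ by the same matrix and the other factors fix them.

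Let $\Theta$ be the sum of $\omega_a\wedge\theta_b\wedge\theta_c$ over the cyclic permutations. From $d\omega_a=2(\theta_b\wedge\omega_c-\theta_c\wedge\omega_b)$ we get $d\sum_a\theta_a\wedge\omega_a=\Omega-2\Theta$. Also $d(\theta_1\wedge\theta_2\wedge\theta_3)=\Theta$. Hence $d\kappa=\Omega$.

\begin{proposition}\label{cyl}
On $M=S\times\R$ the form $\psi=-\frac12\,d(t\kappa)$ is $4$-plectic, and $h=t$ is a tri-moment map for $G$. For every $\eps$ the form extends smoothly to $\cut$. The extension is $4$-plectic if and only if $\eps\neq0$.
\end{proposition}

\begin{proof}
We have $-2\psi=dt\wedge\kappa+t\,\Omega$ and $\kappa(\xi_1,\xi_2,\xi_3)=2$, so \eqref{tri} holds with $h=t$.

Let $v$ lie in the kernel of $\psi$. By \eqref{tri} it is tangent to $S$, and the $dt$-component of $\iota_v\psi$ gives $\iota_v\kappa=0$. Evaluating on the pairs $(\xi_b,\xi_c)$ shows that $v\in D$. Evaluating on $(\xi_1,iv)$ then gives $0=\omega_1(v,iv)=2|v|^2$. Thus $\psi$ is non-degenerate.

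On the level $t=\eps$ the form $\psi_P=-\frac{\eps}{2}\,\Omega$ is horizontal. Since $\Omega(v,iv,jv,kv)=24|v|^4$ for $v\in D$, the form $\psi_{\red}$ on $\HP^{m-1}$ is non-degenerate exactly when $\eps\neq0$. Now apply Theorem \ref{sharp}.
\end{proof}

The case $\eps=0$ shows that the condition in Theorem \ref{sharp}(1) cannot be dropped. It also shows that Foth's reduction theorem for $\Sp(1)$ does not extend from forms with $\psi^m\neq0$ to all $4$-plectic forms.

\subsection*{The blow-up of $\HP^m$}
Cut $S\times\R$ from below at $t=1$. Then cut from above at $t=2$, by applying Theorem \ref{sharp} to $-\psi$ and $-h$. Both reduced forms are non-degenerate, by the proof of Proposition \ref{cyl}. The result is $S\times[1,2]$ with its two ends collapsed along the Hopf fibres, and by Remark \ref{action} it is a quaternionic toric manifold. It is the double of the disc bundle of the Hopf fibration, and this disc bundle is $\HP^m$ with an open ball removed. The manifold is therefore $\HP^m\#\overline{\HP^m}$, the blow-up of $\HP^m$ at a point.

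\begin{thebibliography}{99}

\bibitem{BG} P. Batakidis, I. Gkeneralis, \emph{Tetraplectic structures compatible with local quaternionic toric actions}, arXiv:2506.10148.

\bibitem{Bl} C. Blacker, \emph{Reduction of multisymplectic manifolds}, arXiv:2002.10062.

\bibitem{CS} S.-S. Chern, J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

\bibitem{F} P. Foth, \emph{Tetraplectic structures, tri-momentum maps, and quaternionic flag manifolds}, J. Geom. Phys. \textbf{41} (2002), 330--343; arXiv:math/0103042.

\bibitem{GGS} G. Gentili, A. Gori, G. Sarfatti, \emph{Quaternionic toric manifolds}, J. Symplectic Geom. \textbf{17} (2019), 267--300. Statements and numbering are those of arXiv:1612.03600.

\bibitem{Ka} Y. Karshon, \emph{Functoriality for symplectic and contact cutting, and equivariant radial-squared blowups}, arXiv:2011.04015.

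\bibitem{K} V. Y. Kraines, \emph{Topology of quaternionic manifolds}, Trans. Amer. Math. Soc. \textbf{122} (1966), 357--367.

\bibitem{Ler} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{Ler2} E. Lerman, \emph{Contact cuts}, Israel J. Math. \textbf{124} (2001), 77--92.

\bibitem{MS} T. B. Madsen, A. Swann, \emph{Closed forms and multi-moment maps}, arXiv:1110.6541.

\bibitem{V} A. Verjovsky, \emph{Quaternionic LVM manifolds}, arXiv:2609.26269.

\end{thebibliography}

\end{document}
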